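\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Manifolds of conullity two]{On Nonnegatively Curved Manifolds of Conullity Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer a question of Gorodski and Guimar\~aes by showing that a complete, simply connected, irreducible manifold of dimension $n\geq 3$ with conullity two and nonnegative sectional curvature exists if and only if $n=3$. We also show that, for real analytic metrics of nonnegative curvature, Nomizu's conjecture on semi-symmetric spaces is false in dimension three and true in all higher dimensions.
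\end{abstract}

\maketitle

\section{Introduction}

The curvature tensor of a symmetric space satisfies the algebraic identity $R(X,Y)\cdot R=0$, and Riemannian manifolds with this property are called \emph{semi-symmetric}. K. Nomizu \cite{Nomizu} conjectured that a complete irreducible semi-symmetric manifold of dimension at least $3$ is locally symmetric. Counterexamples were found by H. Takagi \cite{Takagi} and K. Sekigawa \cite{Sekigawa}. The structure theory of Z.I. Szab\'o \cite{Szabo1,Szabo2} traces the failure of the conjecture to a single class, the manifolds $M^n$ of \emph{conullity two}. These are the manifolds for which the kernel of $R$, called the nullity, has dimension $n-2$ at every point. We refer to \cite{BKV} for their local theory.

Complete irreducible manifolds of conullity two and nonpositive curvature have been known since the 1970s. For nonnegative curvature, the available results all point towards rigidity. L. Florit and W. Ziller \cite{FZ} proved, for either sign of the curvature, that finite volume forces a local splitting into a surface and $\R^{n-2}$. T. Brooks \cite{Brooks} showed that a complete manifold with conullity two and nonnegative curvature is diffeomorphic to $\R^n$, unless its universal cover has a Euclidean factor. C. Gorodski and F. Guimar\~aes \cite{GG} obtained the splitting when the scalar curvature has a positive lower bound, and asked:

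\begin{quote}
\emph{Is there a simply-connected complete irreducible Riemannian $n$-manifold with constant $0$-conullity $2$ and nonnegative sectional curvature?}
\end{quote}

We settle this question in every dimension $n\geq3$. For $n=3$ the answer is affirmative, and the examples depend on an arbitrary surface metric with curvature greater than $1$.

\begin{theorem}\label{T1}
Let $(\overline{\Sigma},h)$ be a short convex disc with interior $\Sigma$ and Gaussian curvature $K>1$. Then $\Sigma\times\R\cong\R^3$ carries a complete metric $g$ of conullity two and nonnegative sectional curvature, no open subset of which is a Riemannian product. The metric $g$ determines $(\Sigma,h)$ up to isometry, and it is real analytic if $h$ and $\partial\Sigma$ are.
\end{theorem}

\noindent Short convex discs are defined in Section 3. Every sufficiently small geodesic ball in a surface is one.

For $n\geq 4$ the answer is negative. Two special cases were known, according to the type of the splitting tensor of the nullity. If this tensor has non-real eigenvalues everywhere, then $\R^{n-3}$ splits off \cite{Szabo2}. If it is nilpotent everywhere and the scalar curvature is positive, then $\R^{n-2}$ splits off \cite[Section 3]{FZ}. However, the type may change from point to point, and the Euclidean factors of different regions are a priori unrelated. The next result needs no assumption on the type.

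\begin{theorem}\label{T2}
Let $M^n$, $n\geq3$, be a complete, simply connected Riemannian manifold with nonnegative sectional curvature and conullity at most two. Assume that $M^n$ has no flat points, or that it is real analytic. Then either
\begin{enumerate}
\item[$a)$] $M^n$ is isometric to $N^2\times\R^{n-2}$, or
\item[$b)$] $M^n$ is isometric to $N^3\times\R^{n-3}$, where $N^3$ is irreducible and has Euclidean volume growth.
\end{enumerate}
\end{theorem}

\noindent Smooth metrics with flat points lie outside the above question, and we do not treat them. Together with Szab\'o's work, the two theorems decide Nomizu's conjecture for analytic metrics of nonnegative curvature.

\begin{corollary}\label{C}
A complete, simply connected, irreducible, real analytic semi-symmetric manifold with nonnegative sectional curvature and dimension $n\geq4$ is a symmetric space. This is false for $n=3$.
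\end{corollary}

Our approach comes from the work of A. Savas-Halilaj \cite{SH} on minimal hypersurfaces with vanishing Gauss-Kronecker curvature, which builds on the Gauss parametrization of M. Dajczer and D. Gromoll \cite{DG}. There, a hypersurface of $\R^4$ is recovered by a polar map from its space of nullity lines and a solution of $\Delta\gamma+2\gamma=0$, and the degenerate points are controlled through quantities conserved along these lines. We use both ideas intrinsically. A complete nonnegatively curved hypersurface containing a straight line splits, so we discard the ambient space and keep only the form of the metric induced by the polar map. The harmonic functions of \cite{SH} show that a scalar equation still cannot produce examples (Proposition \ref{conformal}). We therefore pass to a tensor equation, which is flexible enough to give complete metrics. For Theorem \ref{T2}, we combine the conserved quantities with T. Frankel's second variation argument \cite{Frankel} to extend a local Euclidean factor across the set where the splitting tensor degenerates.

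Section 2 collects the facts we need about the nullity distribution. In Section 3 we solve the tensor equation on convex discs. In Section 4 we introduce polar metrics and give an explicit example. Section 5 deals with the degeneration of the splitting tensor, and Section 6 contains the proofs of the results stated above.

\section{The nullity distribution}

The material of this section is essentially known (cf. \cite{FZ,Szabo2}), and we include the short proofs. Let $M^n$ be a complete connected manifold of conullity at most two, and set $k:=n-2$. Denote by $\lambda$ one half of the scalar curvature and by $U:=\{\lambda\neq0\}$ the set of non-flat points. On $U$ the \emph{nullity distribution}
\[
\D(p):=\{T\in T_pM: R(T,X)=0\text{ for all }X\in T_pM\}
\]
is smooth of rank $k$. By the second Bianchi identity it is integrable, with flat totally geodesic leaves. If $X^\perp$ denotes the component of $X$ in $\D^\perp$, then
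\begin{equation}\label{sec}
\langle R(X,Y)Y,X\rangle=\lambda\,|X^\perp\wedge Y^\perp|^2 .
\end{equation}
The \emph{splitting tensor} is defined by
\[
C_TX:=-(\nabla_XT)^\perp,\quad T\in\D,\ X\in TU.
\]
It vanishes for $X\in\D$. Determinants and eigenvalues of $C_T$ always refer to its restriction to the plane $\D^\perp$.

The first lemma is the intrinsic counterpart of a lemma of D. Ferus, and is proved along the lines of \cite[Lemma 5.3]{SH}.

\begin{lemma}\label{ferus}
Let $p\in U$ and $S,T\in\D(p)$. The geodesic $\gamma(t)=\exp_p(tT)$ stays in $U$, and is tangent to $\D$, for all $t\in\R$. If the tangent spaces along $\gamma$ are identified by parallel transport, then
\begin{equation}\label{transport}
C_S|_{\gamma(t)}\circ(I-tC_T|_p)=C_S|_p,\qquad
\lambda(\gamma(t))\det(I-tC_T|_p)=\lambda(p).
\end{equation}
In particular, $C_T$ has no non-zero real eigenvalue.
\end{lemma}

\begin{proof}
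Let $\mathcal I$ be the maximal interval around $0$ on which $\gamma$ lies in $U$. There $\gamma$ is tangent to $\D$, and $\D$ is parallel along $\gamma$. Take a small surface tangent to $\D^\perp(p)$ at $p$, with coordinates $x_1,x_2$, and extend $S,T$ to sections of $\D$ over it. Consider the variation $(x,t)\mapsto\exp_x(tT)$, and extend $S$ by parallel transport in $t$.

The Jacobi fields $J_i=\partial_{x_i}$ along $\gamma$ satisfy $J_i''=0$, so $J_i^\perp(t)=(I-tC_T|_p)J_i(0)$. Since $R(\partial_t,\cdot)=0$, we have $\nabla_t\nabla_{x_i}S=0$. Hence $C_SJ_i$ is parallel, which is the first identity. By the second Bianchi identity the endomorphism $R(J_1,J_2)$ is parallel along $\gamma$. Its norm is a fixed multiple of $|\lambda||J_1^\perp\wedge J_2^\perp|$, and this gives the second identity on $\mathcal I$. Consequently $\lambda\circ\gamma$ cannot tend to zero in finite time. Thus $\mathcal I=\R$, and $\det(I-tC_T|_p)$ never vanishes.
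\end{proof}

\begin{lemma}\label{flat}
At each point of $U$ the space $\{C_T:T\in\D\}$ has dimension at most one. The connection induced on $\D$ is flat.
\end{lemma}

\begin{proof}
By Lemma \ref{ferus}, this subspace of the $4$-dimensional space $\mathrm{End}(\D^\perp)$ meets the $3$-dimensional space of symmetric endomorphisms only in $0$. From $R(X,Y)T=0$ we find that the curvature of $\D$ is
\[
\langle R^{\D}(X,Y)T,S\rangle=\langle C_TY,C_SX\rangle-\langle C_TX,C_SY\rangle .
\]
It vanishes because $C_S$ and $C_T$ are linearly dependent.
\end{proof}

Therefore, over any simply connected domain in $U$, there is an isometric trivialization $v\in\R^k\mapsto T_v$ of $\D$ by sections that are parallel in $\D$. Write $C_v:=C_{T_v}$ and regard it as a $1$-form with values in $TM$. Since $R(\cdot,\cdot)T_v=0$, we have
\begin{equation}\label{codazzi}
\nabla T_v=-C_v,\qquad d^\nabla C_v=0 .
\end{equation}

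\section{Geodesics of convex discs}

Let $(\overline\Sigma,h)$ be a compact Riemannian $2$-disc with smooth boundary and interior $\Sigma$. We call it a \emph{short convex disc} if $\partial\Sigma$ has positive geodesic curvature and there is $\ell_0<\pi$ such that every geodesic segment in $\Sigma$ has length at most $\ell_0$. A small geodesic ball has these properties, because the squared distance from its center is uniformly convex.

We look for positive definite symmetric endomorphism fields $B$ on $\Sigma$ which solve
\begin{equation}\label{main}
\Div\Div B+\tr B=0 .
\end{equation}
For $B=bI$ this is the equation $\Delta b+2b=0$. We obtain solutions as second moments of functions on the unit tangent bundle, in the way that stress tensors arise in kinetic theory.

\begin{proposition}\label{solve}
On a short convex disc, equation \eqref{main} has a smooth positive definite solution $B$ on $\Sigma$ such that
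\[
B\geq \frac{c}{d}\,I\quad\text{near }\partial\Sigma,
\]
where $d:=\dist(\cdot,\partial\Sigma)$ and $c>0$. If $h$ and $\partial\Sigma$ are real analytic, then so is $B$.
\end{proposition}

\begin{proof}
Let $\G$ be the generator of the geodesic flow on the unit tangent bundle $S\Sigma$, and let $t_+,t_-:S\Sigma\to(0,\ell_0)$ be the forward and backward exit times. By strict convexity, geodesics coming from $\Sigma$ meet $\partial\Sigma$ transversally. So $t_\pm$ are smooth, and analytic if the data are. Clearly $\G t_\pm=\mp1$. Put
\[
\ell:=t_++t_-,\qquad F:=\ell^{-5}\cos\frac{t_+-t_-}{2}.
\]
Then $\G^2F+F=0$ and $F\geq\cos(\ell_0/2)\,\ell^{-5}>0$. Define $B$ by
\[
h(BX,Y):=\int_{S_x\Sigma}F(x,v)\,h(v,X)\,h(v,Y)\,dv,\quad X,Y\in T_x\Sigma .
\]
It is symmetric, positive definite and as regular as $F$. If $\varphi\in C_c^\infty(\Sigma)$ is viewed as a function on $S\Sigma$, then $\G^2\varphi(x,v)=\nabla^2\varphi(v,v)$. Since $\G$ preserves the Liouville measure,
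\[
\int_\Sigma\langle B,\nabla^2\varphi+\varphi h\rangle
=\int_{S\Sigma}F\,(\G^2\varphi+\varphi)=\int_{S\Sigma}(\G^2F+F)\,\varphi=0 .
\]
This is \eqref{main}.

It remains to estimate $B$. There are $\kappa,\eta>0$ and a collar of $\partial\Sigma$ on which $d$ is smooth, $\nabla^2d$ is bounded, and $\nabla^2d(v,v)\leq-2\kappa$ for all unit vectors with $|h(v,\nabla d)|\leq\eta$. Let $\delta:=d(x)$ be small, and let $v\in S_x\Sigma$ satisfy $|h(v,\nabla d)|\leq\sqrt\delta$. There is $t_0>0$, independent of $x$ and $v$, such that the inequality for $\nabla^2d$ applies along the geodesic $\gamma_v(t)$ for $|t|\leq t_0$, as long as it stays in $\Sigma$. Hence
\[
0\leq d(\gamma_v(t))\leq\delta+\sqrt\delta\,|t|-\kappa t^2 .
\]
For small $\delta$ this forces $\ell(x,v)\leq c_1\sqrt\delta$. The vectors $v$ under consideration contain an arc of length $2\sqrt\delta$. The integral of $\cos^2$ over any interval of length $a\leq\pi$ is at least $(a-\sin a)/2$. Thus, for every unit vector $X\in T_x\Sigma$,
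\[
h(BX,X)\geq c_2\,\delta^{-5/2}\,\delta^{3/2}=c_2\,\delta^{-1}.\qedhere
\]
\end{proof}

\section{Polar metrics}

The metric induced by the polar map in \cite[Proposition 4.1]{SH} has the form $\langle P\,\cdot,P\,\cdot\rangle+(dt+\omega)^2$, where $P$ depends affinely on the parameter $t$ of the nullity lines. We now build metrics of this form without any immersion.

Let $(\Sigma,h)$ be an oriented surface with Gaussian curvature $K$ and complex structure $J$, and let $B$ be a positive definite solution of \eqref{main}. Set
\[
A:=BJ,\qquad\omega:=h(J\Div B,\cdot).
\]
Since $\tr A=0$, we have $\det(A+sI)=s^2+\det B>0$ for every $s\in\R$. So
\begin{equation}\label{polar}
g:=h\big((A+sI)\,\cdot,(A+sI)\,\cdot\big)+(ds+\omega)^2
\end{equation}
is a Riemannian metric on $\Sigma\times\R$. We call it the \emph{polar metric} of $(h,B)$. Denote by $\pi:\Sigma\times\R\to\Sigma$ the projection.

\begin{proposition}\label{polarprop}
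The polar metric has the following properties.
\begin{enumerate}
\item[$a)$] The unit field $T=\partial_s$ lies in the nullity, and the sectional curvature of $T^\perp$ is
\[
\lambda=\frac{K-1}{s^2+\det B}.
\]
\item[$b)$] $g(\nabla_XT,\nabla_YT)=h(\pi_*X,\pi_*Y)$ for all $X,Y$.
\item[$c)$] Let $\beta$ be the least eigenvalue of $B$. If every divergent curve in $\Sigma$ has infinite length with respect to $\beta^2h$, then $g$ is complete.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the orthogonal sum $E:=T\Sigma\oplus\R\xi$, where $|\xi|=1$, with the metric connection
\[
D_XY:=\nabla^h_XY-h(X,Y)\xi,\qquad D_X\xi:=X .
\]
Its curvature is given by
\begin{equation}\label{RD}
R^D(X,Y)\xi=0,\qquad R^D(X,Y)Z=(K-1)\big(h(Y,Z)X-h(X,Z)Y\big).
\end{equation}
Let $\theta$ be the $E$-valued $1$-form $A+\omega\,\xi$. In an orthonormal frame $e_1$, $e_2=Je_1$ we have
\begin{align*}
d^D\theta(e_1,e_2)={}&(\nabla^h_{e_1}A)e_2-(\nabla^h_{e_2}A)e_1+\omega(e_2)e_1-\omega(e_1)e_2\\
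&+\big(d\omega(e_1,e_2)-h(e_1,Ae_2)+h(e_2,Ae_1)\big)\xi\\
={}&-\Div B+\Div B+(\Div\Div B+\tr B)\,\xi=0 .
\end{align*}
Hence the $\pi^*E$-valued form
\[
\Theta:=\pi^*\theta+D(s\xi)=(A+sI)\pi_*+(ds+\omega)\,\xi
\]
satisfies $d^D\Theta=sR^D\xi=0$. Moreover, $\Theta$ is an isometry from $(T(\Sigma\times\R),g)$ onto $\pi^*E$. So $\Theta^{-1}D\,\Theta$ is metric and torsion free, that is, it is the Levi-Civita connection of $g$.

\noindent $a)$ It follows that $\Theta R(X,Y)Z=R^D(\pi_*X,\pi_*Y)\Theta Z$, and therefore $R(T,\cdot)=0$. If $\Theta X=e_1$ and $\Theta Y=e_2$, then $\pi_*X\wedge\pi_*Y=e_1\wedge e_2/\det(A+sI)$. Now \eqref{RD} gives the value of $\lambda$.

\noindent $b)$ Since $\Theta T=\xi$, we have $\Theta\nabla_XT=\pi_*X$.

\noindent $c)$ For $X\in T\Sigma$,
\[
|(A+sI)X|\,|X|\geq h\big((A+sI)X,JX\big)=h(BJX,JX)\geq\beta|X|^2 .
\]
Thus a curve of finite $g$-length projects to a curve of finite $\beta^2h$-length. The projection stays in a compact set and has finite $h$-length, so the integral of $|\omega|$ along it is finite. By \eqref{polar}, so is the integral of $|ds|$. Hence the curve stays in a compact subset of $\Sigma\times\R$.
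\end{proof}

\begin{example}
Let $r_0=\pi/6$ and $f(r)=\sin r\cos r$. The metric $h=dr^2+f^2d\phi^2$, $r<r_0$, describes a cap of curvature $4$. Put
\[
q(r):=(r_0^2-r^2)^{-2},\qquad a(r):=\int_0^rq(t)\cos^3t\,dt,\qquad b(r):=\int_0^rq(t)\sin^3t\,dt,
\]
and $y:=a\cos r-b\sin r$, $w:=-a\sin r-b\cos r$. Then
\[
y'=w+f'q,\qquad w'=-y-fq .
\]
Let $B$ have the eigenvalue $y/f$ in the radial direction and $q$ in the angular one. These are even analytic functions of $r$ which agree at $r=0$, so $B$ is analytic at the center. The two equations say that $\Div B=(w/f)\partial_r$ and that \eqref{main} holds. Since $y\geq\frac12\int_0^rq$, both eigenvalues are at least $c/(r_0-r)$. Consequently
\[
g=(s\,dr-y\,d\phi)^2+(q\,dr+sf\,d\phi)^2+(ds+w\,d\phi)^2
\]
is a complete analytic metric on $\R^3$ with Ricci eigenvalues $(\lambda,\lambda,0)$, where $\lambda=3/(s^2+qy/f)>0$.
\end{example}

When $B$ is a multiple of the identity the nullity foliation is conformal, as it is for the hypersurfaces in \cite{SH}. The following observation, which adapts \cite[Lemma 5.1]{SH}, explains why we had to leave this class. It is not needed later.

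\begin{proposition}\label{conformal}
Let $M^3$ be complete and simply connected, with conullity two and nonnegative curvature. If the splitting tensor commutes everywhere with the rotation $J$ of $\D^\perp$ by $\pi/2$, then $M^3=N^2\times\R$.
\end{proposition}

\begin{proof}
Let $T$ be a unit section of $\D$. Write $C_T=vI+uJ$ and $\zeta:=v+iu$. By \eqref{transport} and \eqref{codazzi},
\[
T\zeta=\zeta^2,\qquad d\zeta(JX)=i\,d\zeta(X),\quad X\in\D^\perp .
\]
Choose an orthonormal frame $e_1$, $e_2=Je_1$ with $(\nabla e_j)^\perp=0$ at a given point. There $\nabla_{e_j}e_j=vT$ and $[e_1,e_2]=2uT$, so
\[
\Delta\zeta=-i[e_1,e_2]\zeta-2vT\zeta+TT\zeta=-2iu\zeta^2-2v\zeta^2+2\zeta^3=0 .
\]
Suppose that $u$ vanishes somewhere but not everywhere. By Hopf's boundary point lemma it has a zero where $du\neq0$. Near that point $\{u=0\}$ is a surface, on which $\zeta=0$ by Lemma \ref{ferus}. Its tangent plane contains a non-zero $X\in\D^\perp$. Then $d\zeta$ annihilates $X$, $JX$ and $T$, a contradiction. Thus $u$ does not change sign, and it is constant by Yau's Liouville theorem \cite{Yau}. Now $Tu=2uv$ and $Tv=v^2-u^2$ force $u=0$. Hence $C_T=0$ and $T$ is parallel.
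\end{proof}

\section{Degeneration of the splitting tensor}

Throughout this section $M^n$ is complete, with conullity at most two and $\lambda\geq0$. We call a point of $U$ \emph{twisted} if some $C_T$ is invertible there. By Lemma \ref{ferus}, the twisted points form an open union of leaves, and a splitting tensor which is not invertible is nilpotent. By Lemma \ref{flat}, at a twisted point
\[
V:=\{v\in\R^k:C_v=0\}
\]
is a hyperplane, and $C_v$ is invertible for $v\notin V$. The next lemma goes back to Szab\'o \cite{Szabo2}.

\begin{lemma}\label{local}
Near a twisted point the hyperplane $V$ is constant. In particular, the fields $T_v$, $v\in V$, are parallel there.
\end{lemma}

\begin{proof}
Let $C_e$ be invertible near the point. For $v\in\R^k$ we have $C_v=\tau C_e$ with a smooth function $\tau$, and \eqref{codazzi} gives $d\tau\wedge C_e=0$. Since $C_e$ has rank two, $d\tau=0$.
\end{proof}

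Our goal is to show that these fields are parallel on the whole manifold. In Lemmas \ref{growth}--\ref{det} we assume that $M^n$ is simply connected and that $U=M^n$. The fields $T_v$ are then globally defined and satisfy $\nabla_{T_v}T_w=0$. So they generate an action $\Phi_v(p)=\exp_p(T_v)$ of $\R^k$, whose orbits are the leaves.

Fix a twisted point $x$, its hyperplane $V$, and a unit vector $e\perp V$. Given $v_0\in V$ and $\varepsilon>0$, consider the closed set
\[
Z:=\{p\in M^n:\det C_{v_0}(p)\geq\varepsilon\lambda(p)\}.
\]
By \eqref{transport} the function $\lambda^{-1}\det C_{v_0}$ is constant along the leaves, so $Z$ is a union of leaves. We suppose that $Z\neq\emptyset$, and we shall reach a contradiction by studying the $1$-Lipschitz function
\[
f:\R^k\to\R,\qquad f(v):=\dist(\Phi_v(x),Z).
\]

\begin{lemma}\label{growth}
There is $c>0$ such that $f(v)\geq c\,(1+|\langle v,e\rangle|)$ for all $v\in\R^k$.
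\end{lemma}

\begin{proof}
Let $S$ be a small closed $2$-disc centered at $x$ and transversal to $\D$, on which $C_e$ is invertible and $C_v=0$ for all $v\in V$. Define $\Psi:S\times\R^k\to M^n$ by $\Psi(y,v):=\Phi_v(y)$. By \eqref{transport}, $C_{v_0}$ vanishes on the image of $\Psi$, which therefore misses $Z$.

The vector $d\Psi_{(y,v)}(X,w)$ is a parallel translate of $X-C_vX+T_w$. With $s:=\langle v,e\rangle$ we get
\begin{equation}\label{dPsi}
|d\Psi(X,w)|^2=|(I-sC_e)X^\perp|^2+|X-X^\perp+T_w|^2 .
\end{equation}
Since $C_e$ has no real eigenvalue on the compact set $S$, there is $c_1>0$ with
\[
|d\Psi(X,w)|\geq c_1\big((1+|s|)|X|+|w|\big).
\]
Hence $\Psi$ is a local diffeomorphism, and a curve of finite length starting at $\Psi(x,v)$ can be lifted until the lift reaches $\partial S\times\R^k$. If the curve ends on $Z$, this must happen. Let $s_0$ be the initial value of $s$, and let $\delta$ be the distance in $S$ from $x$ to $\partial S$. If $1+|s|\geq\frac12(1+|s_0|)$ along the lift, the length of the curve is at least $\frac12c_1\delta(1+|s_0|)$. Otherwise $s$ varies by at least $\frac12(1+|s_0|)$, and the length is at least $\frac12c_1(1+|s_0|)$.
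\end{proof}

We next record a second variation formula. Let $v\in\R^k$, and let $\gamma:[0,\ell]\to M^n$ be a shortest unit speed geodesic from $p=\Phi_v(x)$ to $Z$, ending at $z$. Since $Z$ contains the leaf of $z$, we have $\gamma'(\ell)\perp\D(z)$. Let $H\subset\R^k$ consist of those $w$ for which the parallel field $X$ along $\gamma$ with $X(0)=T_w$ satisfies
\[
X(\ell)\in\D(z)\oplus\R\gamma'(\ell).
\]
The right hand side is a hyperplane of $T_zM$, so $\dim H\geq k-1$.

For $w\in H$ put $W(t):=X(t)-(t/\ell)\langle X,\gamma'\rangle\gamma'(t)$, and let $L(\sigma)$ be the length of the curve $t\mapsto\exp_{\gamma(t)}(\sigma W(t))$. As $W(\ell)\in\D(z)$, this curve joins $\Phi_{v+\sigma w}(x)$ to $Z$. The component of $W$ normal to $\gamma'$ is parallel, and the transversal curves are geodesics. In view of \eqref{sec}, we obtain
\begin{equation}\label{second}
f(v+\sigma w)\leq L(\sigma),\quad f(v)=L(0),\quad
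L''(0)=-\int_0^\ell\lambda\,|X^\perp\wedge\gamma'^\perp|^2\,dt\leq0 .
\end{equation}

Frankel's argument needs a minimum of $f$, while Lemma \ref{growth} gives no control in the directions of $V$. We get around this with a maximum principle of the kind used for saddle surfaces in Bernstein's theorem.

\begin{lemma}\label{min}
The function $f$ attains its infimum.
\end{lemma}

\begin{proof}
By Lemma \ref{growth}, $m(u):=\min_{s\in\R}f(u+se)$ is a well defined positive function on $V$. It suffices to prove that $m$ is concave, since it is then constant.

If it is not, there are $u_0,u_1\in V$, $u_1\neq0$, and an affine function $a$ such that $m(u_0+tu_1)-a(t)$ vanishes at $t=0$ and $t=1$ and is negative somewhere in between. By Lemma \ref{growth}, for large $r$ the function
\[
G(t,s):=f(u_0+tu_1+se)-a(t)
\]
is nonnegative on the boundary of $[0,1]\times[-r,r]$ and negative somewhere inside. So, for small $\eta>0$, the function $G-\eta(t^2+s^2)$ has an interior minimum. Let $v\in\R^k$ be the corresponding point. Since $\dim H\geq k-1$, there is a non-zero vector $w=w_1u_1+w_2e$ in $H$. The first two relations in \eqref{second} give $L''(0)\geq2\eta(w_1^2+w_2^2)>0$, which contradicts the third.
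\end{proof}

\begin{lemma}\label{det}
For every $v_0\in V$, $\det C_{v_0}$ vanishes identically on $M^n$.
\end{lemma}

\begin{proof}
By Lemma \ref{ferus}, $\det C_{v_0}\geq0$. If it is positive somewhere, then $Z\neq\emptyset$ for some $\varepsilon>0$. Let $v$ be a minimum point of $f$, and let $\gamma$, $p$, $z$ and $H$ be as above. Take $w\in H$, with parallel field $X$. Then $L''(0)\geq0$. As $\lambda>0$, it follows from \eqref{second} that $X^\perp\wedge\gamma'^\perp\equiv0$.

The geodesic $\gamma$ is nowhere tangent to $\D$, for otherwise it would lie in a leaf. Thus $X=a\gamma'+Y$, where $Y$ is a section of $\D$ along $\gamma$ and $a$ is a smooth function with $a(0)=0$. Differentiating and projecting to $\D^\perp$, we find
\[
C_Y\gamma'^\perp=a'\,\gamma'^\perp .
\]
By Lemma \ref{ferus}, $a'=0$. Hence $X$ is everywhere tangent to $\D$. Being parallel, it equals $T_w$ along $\gamma$, and so
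\begin{equation}\label{kernel}
C_w\gamma'^\perp=0\quad\text{along }\gamma,\text{ for all }w\in H.
\end{equation}
The point $p$ lies on the leaf of $x$, so $C_w$ is invertible at $p$ unless $w\in V$. Therefore $H\subset V$, and $H=V$ because $\dim H\geq k-1$. Now \eqref{kernel} with $w=v_0$ gives $\det C_{v_0}(z)=0$. This is impossible, since $z\in Z$.
\end{proof}

We turn to nilpotent splitting tensors. The following local computation is the one in \cite[Section 3]{FZ}, carried out for a single field $T_v$.

\begin{lemma}\label{nil}
Suppose that $C_v$ is non-zero and nilpotent on an open subset of $U$. Write locally $C_v=\alpha\otimes e_1$ and $\alpha=a\langle e_2,\cdot\rangle$, where $e_1,e_2$ is an orthonormal frame of $\D^\perp$ and $a=|C_v|$. Then
\begin{enumerate}
\item[$a)$] $d\alpha=0$, and the fields $e_1$, $e_2$ and $T_w$, $w\in\R^k$, are parallel in the directions of $\ker\alpha=\D\oplus\R e_1$,
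\item[$b)$] $e_1e_1(1/a)=-\lambda/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{codazzi},
\[
d\alpha(X,Y)e_1+\alpha(Y)\nabla_Xe_1-\alpha(X)\nabla_Ye_1=0 .
\]
Since $\nabla e_1\perp e_1$, we get $d\alpha=0$ and $\nabla_Xe_1=0$ for $X\in\ker\alpha$. Each $C_w$ is a multiple of $C_v$, so $\nabla_XT_w=0$ for such $X$, and then also $\nabla_Xe_2=0$. Put $\mu:=\langle\nabla_{e_2}e_1,e_2\rangle$. The equation $d\alpha(e_1,e_2)=0$ reads $e_1(a)=-a\mu$, while
\[
\lambda=\langle R(e_2,e_1)e_1,e_2\rangle=-e_1(\mu)-\mu^2 .
\]
These two relations give $b)$.
\end{proof}

\begin{lemma}\label{parallel}
Let $M^n$ be simply connected with $U=M^n$. If $\det C_v$ vanishes identically, then $T_v$ is parallel.
\end{lemma}

\begin{proof}
Suppose that $C_v\neq0$ at some point, and consider the geodesic issuing from it in the direction $e_1$. Let $\mathcal I$ be the maximal interval around $0$ on which $C_v\neq0$ along this geodesic. By Lemma \ref{nil}, on $\mathcal I$ the geodesic is tangent to $e_1$, and $1/|C_v|$ is positive and strictly concave. A concave function is bounded above on bounded intervals, so $\mathcal I=\R$. But there is no positive strictly concave function on $\R$.
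\end{proof}

If flat points are allowed, the geodesic in the last proof may leave $U$. For analytic metrics we can follow it through the flat set.

\begin{lemma}\label{analytic}
If $M^n$ is real analytic and has no twisted points, then the splitting tensor vanishes on $U$.
\end{lemma}

\begin{proof}
Suppose that $C_v\neq0$ at $p\in U$, and use the notation of Lemma \ref{nil}. Let $c(u)$, with $|u|$ small, be the integral curve of $e_2$ through $p$. Consider the analytic map
\[
\iota(u,t,z)=\iota_u(t,z):=\exp_{c(u)}(te_1+T_z),\quad(t,z)\in\R\times\R^k .
\]
For small $(t,z)$, the map $\iota_u$ parametrizes a leaf of $\ker\alpha$. Since $\alpha$ is closed, $\iota^*\alpha=a(c(u))\,du$ there. By Lemma \ref{nil}, \eqref{transport} and \eqref{codazzi}, the following statements hold for small $(t,z)$, and hence by analyticity for all $(t,z)$.
\begin{enumerate}
\item[(i)] $\iota_u$ is a totally geodesic isometric immersion of $\R^{n-1}$, and the $z$-directions lie in the kernel of $R$.
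\item[(ii)] $\lambda\circ\iota$ does not depend on $z$.
\item[(iii)] $\nabla_{\partial_u}\iota_*v=-a(c(u))\,\iota_*\partial_t$, where $v$ is viewed as a $z$-direction.
\item[(iv)] The component $\rho$ of $\iota_*\partial_u$ along the unit normal of $\iota_u$ which extends $e_2$ satisfies $\rho_{tt}=-\lambda\rho$.
\end{enumerate}
Along $u=0$, $z=0$ we have $\rho(0)=1$ and $\rho_{tt}(0)<0$. Since $\lambda\geq0$, the function $\rho$ cannot be positive on all of $\R$. So it has a zero $t_1$, which is simple by (iv).

Let $H_0$ be the embedded image under $\iota_0$ of a small neighborhood of $(t_1,0)$. The signed distance from $\iota(u,t,0)$ to $H_0$ has the form $uG(u,t)$, with $G$ smooth and $G(0,t)=\rho(t)$. By the implicit function theorem there is a smooth function $t(u)$, with $t(0)=t_1$, such that
\[
\sigma(u):=\iota(u,t(u),0)\in H_0 .
\]
For small $u\neq0$ we have $uG_t\neq0$. Thus, near $\sigma(u)$, the hypersurface $\iota_u$ meets $H_0$ transversally along a $k$-dimensional submanifold $Q$.

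We claim that, at $\sigma(u)$, the $z$-directions of each of the two hypersurfaces span $TQ$. At a non-flat point of $Q$ this holds by (i), since both families span $\D$. So the claim is true if such points accumulate at $\sigma(u)$. Otherwise $Q$ consists of flat points near $\sigma(u)$. By (ii) and analyticity, the flat points of each hypersurface form a discrete family of hyperplanes $t=\mathrm{const}$, and the claim follows again.

Now let $Y(u):=\iota_*v$, evaluated at $(u,t(u),0)$, and let $N$ be the parallel field $(\iota_0)_*\partial_t$ on $H_0$. By the claim, $\langle Y,N\rangle=0$ along $\sigma$. Differentiating at $u=0$ and using (i) and (iii), we obtain $a(p)=0$, a contradiction.
\end{proof}

\section{Proofs of theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $B$ be given by Proposition \ref{solve}, and let $g$ be the polar metric of $(h,B)$. It is analytic if $h$ and $\partial\Sigma$ are. Since $\beta\geq c/d$ near $\partial\Sigma$, Proposition \ref{polarprop} $c)$ shows that $g$ is complete. Since $K>1$, part $a)$ gives $\lambda>0$. Hence the nullity is exactly $\R T$, and the sectional curvature is nonnegative by \eqref{sec}.

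If an open subset were a Riemannian product, it would be locally the product of a surface and an interval, and $T$ would be parallel there. This contradicts part $b)$. Finally, $\Sigma$ is the space of leaves of the nullity, and part $b)$ expresses $h$ in terms of $g$. So an isometry between two such metrics induces an isometry of the underlying surfaces.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that $M^n$ is not flat.\medskip

\noindent\textit{No flat points:} If there is no twisted point, then all the fields $T_v$ are parallel by Lemma \ref{parallel}, and de Rham's theorem gives $a)$. If there is a twisted point, with hyperplane $V$, then by Lemmas \ref{det} and \ref{parallel} the fields $T_v$, $v\in V$, are parallel on $M^n$. Hence $M^n=N^3\times\R^{n-3}$.\medskip

\noindent\textit{Analytic case:} On a simply connected analytic manifold the local holonomy groups coincide with the holonomy group \cite[Chapter II, Section 10]{KN}. So local parallel fields extend to global ones. If there is no twisted point, Lemma \ref{analytic} gives $a)$. Otherwise Lemma \ref{local} gives $M^n=N^3\times\R^{n-3}$.\medskip

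In both cases it remains to examine a factor $N^3$ with a twisted point $x$. Its nullity is not parallel near $x$, so $N^3$ is irreducible. Let $S$ be a small closed disc of twisted points through $x$, transversal to $\D$. Let $T$ be a unit section of $\D$ over $S$, and put $\Psi(y,s):=\exp_y(sT)$. As in \eqref{dPsi}, the Jacobian of $\Psi$ is at least $c(1+|s|)^2$.

By \eqref{transport}, $\lambda(\Psi(y,s))\to0$ uniformly on $S$ as $|s|\to\infty$. Hence there are $0<\delta<s_0$ such that a nullity geodesic starting on $S$ can return to $S$ only at times $s$ with $\delta\leq|s|<s_0$. Suppose that two distinct points $(y,s)$ and $(y',s')$, with $s,s'\geq s_0$, have the same image. The two geodesics cannot arrive there with opposite velocities, since this would give a return at time $s+s'$. So their velocities agree, and $\delta\leq|s-s'|<s_0$. Thus $\Psi$ has bounded multiplicity on $S\times[s_0,\infty)$. For large $r$, the set $\Psi(S\times[s_0,r])$ therefore has volume at least $c'r^3$. It lies in the ball of radius $r+\operatorname{diam}S$ about $x$, so $N^3$ has Euclidean volume growth.
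\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
We use the following theorem of Szab\'o \cite[Theorem 4.4]{Szabo2}, in the form stated in the introduction of \cite{FZ}. A complete simply connected semi-symmetric manifold is the product of a symmetric space and a manifold which, on an open dense subset, is locally a product of manifolds of conullity at most two.

Let $M^n$ be as in the statement, and suppose that it is not symmetric. Being analytic, simply connected and irreducible, it has no open subset which is a Riemannian product. So it has conullity at most two on an open set, and by analyticity everywhere. By Theorem \ref{T2} it has a factor $\R^{n-3}$, which is impossible for $n\geq4$.

For $n=3$, take an analytic metric given by Theorem \ref{T1}. At each point its curvature tensor is that of the product of a round sphere and a line, so it is semi-symmetric. It is complete, irreducible and nonnegatively curved. It is not locally symmetric, because $\lambda$ is not constant.
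\end{proof}

\end{document}
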